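\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Optimal Tree Level Unitarity Bounds\\[0.25cm]
for $B-L$ Models with an Arbitrary Scalar Sector}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We extend the unitarity bounds on the two Higgs masses of the minimal $B-L$ model to every renormalisable scalar sector, with any multiplets, charges and cubic couplings. The two lightest neutral scalars obey $m_{h_1}^2\le 8\pi v^2/3$ and $m_{h_2}^2\le4\pi(x^2+10v^2)$, where $x$ is fixed by the $Z'$ mass, its coupling and the smallest charge that breaks $B-L$. The constants $8\pi/3$ and $4\pi$ are optimal. They improve the values $4\pi$ and $16\pi/3$ that follow from earlier model-independent mass relations. A term of order $v^2$ is necessary in the second bound. It drops out when only singlets and $B-L$ neutral doublets condense and $x\ge 2v$, and in that case we find the exact allowed region for the two masses and the mixing angle.
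\end{abstract}

\section{Introduction}

In the Standard Model (SM), perturbative unitarity of two-to-two scattering limits the Higgs mass \cite{DM,LQT}. With the condition $|{\rm Re}\,a_0|\le\frac12$ \cite{LW} and all channels coupled, the limit is $m_H^2\le8\pi v^2/3\simeq(712~{\rm GeV})^2$.

Basso, Belyaev, Moretti and Pruna \cite{BBMP} applied this method to the minimal $B-L$ model, whose scalars are one doublet and one singlet of charge 2. Using single channels, they showed that both Higgs masses are bounded for every mixing angle, the heavier one by a multiple of the singlet Vacuum Expectation Value (VEV) $x$. Coupled-channel analyses of singlet extensions followed \cite{PR,KP}. For one charged singlet they give $m^2\le4\pi x^2$ \cite{KSSV}. Finite-energy and loop corrections have also been studied \cite{GS,Murphy}, and the scattering matrices are now available for any number of doublets and singlets \cite{BHRS,LMS}. Turning these matrices into mass bounds has been left to case-by-case study \cite{LMS}.

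Many $B-L$ models need further scalars, for instance to give mass to new fermions \cite{MP}. Less is known about arbitrary scalar sectors. Langacker and Weldon \cite{LaW}, Weldon \cite{Weldon}, and Comelli and Espinosa \cite{CE} bounded the lightest mass in terms of particular quartic couplings. Related sum rules for vector boson scattering are given in \cite{GMPU,BHS}. If one inserts the unitarity limit on each coupling in the relations collected in \cite{CE}, the best electroweak result is $m_{h_1}^2\le4\pi v^2\simeq(872~{\rm GeV})^2$. For a broken $U(1)$, one finds that a weighted mean of squared masses is at most $16\pi x^2/3$. Both constants are weaker than those of the minimal model. The coupled channels responsible for the difference contain Higgs pairs, and in a general potential their amplitudes are not fixed by the masses.

In this work we close both gaps. We compare the vacuum with its images under two finite subgroups of the gauge group, the quaternion group and $Z_4\times Z_2$. This gives sum rules from which all cubic and quadratic couplings cancel. They lead to the bounds (\ref{R1}), (\ref{R2}) and (\ref{R3}) below, which to our knowledge are new for general scalar sectors. The known coupled-channel limit of the minimal model is not lowered. Rather, we prove that no enlargement of its scalar sector can raise its constants.

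Section~\ref{sec:model} defines the class of models and section~\ref{sec:bounds} derives the sum rules. Section~\ref{sec:results} contains the mass bounds, and section~\ref{sec:concl} our conclusions. Two calculations are placed in appendices.

\section{The scalar sector of a general $B-L$ model}
\label{sec:model}

The gauge group is $SU(3)_C\times SU(2)_L\times U(1)_Y\times U(1)_{B-L}$, and kinetic mixing is allowed. We take any finite set of scalar multiplets with rational charges, and collect their canonically normalised real components in a vector $\phi$. We assume that:
\begin{itemize}
\item the potential $V(\phi)$ is a gauge invariant polynomial of degree at most four, bounded from below;
\item the vacuum $\phi_0$ is a local minimum that leaves exactly colour and electromagnetism unbroken.
\end{itemize}
We assume neither CP conservation nor any discrete symmetry.

Write $\phi_0=\sum_A\phi_A$, where $\phi_A$ is the VEV of the irreducible multiplet $A$. It has isospin $T$ and $T_3=-Y$. The $W$ mass fixes
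\begin{equation}\label{v}
v^2=\sum_A2\,[T(T+1)-T_3^2]\,|\phi_A|^2\simeq(246~{\rm GeV})^2 .
\end{equation}
Let $u^2$ be the sum of $|\phi_A|^2$ over the VEVs with $T_3=0$ and $B-L\ne0$, and let $q$ be the smallest $|B-L|$ among them. The diagonal entry of the vector mass matrix for the $B-L$ gauge field is at least $(qg_1'u)^2$, where $g_1'$ is the $B-L$ coupling. If $Z'$ is the heavier neutral vector boson, it follows that
\begin{equation}\label{x}
u\le x\equiv\frac{m_{Z'}}{q\,g_1'} .
\end{equation}
For $q=2$ this is the definition of $x$ in \cite{BBMP}. If there is no such VEV, we set $u=x=0$.

The mass matrix and the quartic couplings define the symmetric forms
\begin{equation}
M(a,b)=V_{ij}(\phi_0)\,a_ib_j,\qquad
\lambda(a,b,c,d)=V_{ijkl}\,a_ib_jc_kd_l ,
\end{equation}
where subscripts on $V$ denote derivatives. We abbreviate $M(a)=M(a,a)$, $\lambda(a^2b^2)=\lambda(a,a,b,b)$, and so on. The form $\lambda$ is gauge invariant. Our assumptions give $M(a)\ge0$ and $\lambda(a^4)\ge0$.

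We call a vector \emph{radial} if it has the form $\sum_Ac_A\phi_A$ with real $c_A$. Each gauge generator acts antisymmetrically within each multiplet. Radial vectors are therefore orthogonal to all would-be Goldstone bosons, and are combinations of physical, neutral, colourless scalars. Let $h_1$ and $h_2$ be the two lightest such scalars, with $m_{h_1}\le m_{h_2}$, and let $n$ be the unit eigenvector of $h_1$. For radial $a$,
\begin{equation}\label{ritz}
M(a)\ \ge\ m_{h_1}^2(n\cdot a)^2+m_{h_2}^2\left[|a|^2-(n\cdot a)^2\right].
\end{equation}
In particular, $m_{h_2}^2$ is at most the trace of $M$ on any radial plane. Eigenstates orthogonal to all radial vectors may be discarded when $h_1$ and $h_2$ are defined, so spectator fields cannot be what satisfies our bounds.

\section{Theoretical bounds on the Higgs boson masses}
\label{sec:bounds}

\subsection{The unitarity condition and degenerate vacua}

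We work in the approximation of \cite{BBMP}. The energy is far above all masses, longitudinal vector bosons are replaced by Goldstone bosons \cite{CG}, and gauge couplings are neglected in the amplitudes. Only the quartic vertices then contribute.

A two-scalar state with $J=0$ is a symmetric tensor $X$, with norm $|X|^2=X_{ij}X_{ij}$. We write $ab$ for the tensor product of two vectors. Between normalised states, the partial wave is $a_0=-\Lambda(X,X')/32\pi$, where $\Lambda(X,X')=V_{ijkl}X_{ij}X'_{kl}$. Requiring $|a_0|\le\frac12$ for every eigenchannel is equivalent to
\begin{equation}\label{U}
|\Lambda(X,X')|\le16\pi\,|X|\,|X'| .
\end{equation}
For $N$ real fields with quartic potential $\frac14\lambda_0|\phi|^4$, the eigenvalues of $\Lambda$ are $2(N+2)\lambda_0$ and $4\lambda_0$.

This normalisation includes a factor $1/\sqrt2$ for each pair of identical particles. That factor is absent from the $zz$ and $z'z'$ amplitudes of \cite{BBMP}. Restoring it changes the limit $m_{h_2}^2\lesssim8\pi x^2/3$ quoted there into $16\pi x^2/3$. The smaller figure does not follow from (\ref{U}), since the minimal model without mixing satisfies (\ref{U}) up to $m_{h_2}^2=4\pi x^2$.

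Now let $\phi_0+d$ be the image of $\phi_0$ under a gauge transformation. The polynomial $V(\phi_0+td)-V(\phi_0)$ has degree at most four, with double zeros at $t=0$ and $t=1$. It therefore equals $\lambda(d^4)\,t^2(1-t)^2/24$. Its second derivative at $t=0$ gives
\begin{equation}\label{chord}
M(d)=\tfrac1{12}\lambda(d^4).
\end{equation}
If the transformation reverses a part $a$ of the vacuum and fixes the rest, then $d=-2a$ and
\begin{equation}\label{Z2}
M(a)=\tfrac13\lambda(a^4)\le\tfrac{16\pi}3|a|^4 .
\end{equation}
The equality in (\ref{Z2}) is the relation of \cite{CE}; see also \cite{BGMR}. A second minimum has also been used to bound masses in two-doublet models \cite{CMNT}. To reach the coupled channels we apply (\ref{chord}) to transformations of order four. We use repeatedly that $M(a+b)+M(a-b)=2M(a)+2M(b)$.

\subsection{The electroweak sum rule}

The elements $k_a=\exp(i\pi T_a)$, $a=1,2,3$, generate the quaternion subgroup of $SU(2)_L$. Split $\phi_0=\eta+\Delta$ into its parts of half-integer and integer isospin.

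For half-integer isospin, $k_a^2=-1$ and the $k_a$ anticommute. The four vectors $\eta,k_1\eta,k_2\eta,k_3\eta$ are thus orthogonal and of equal length. For integer isospin, the $k_a$ commute and square to one. Hence $\Delta=\Delta_0+\Delta_1+\Delta_2+\Delta_3$, where $\Delta_0$ is invariant and $\Delta_a$ is even under $k_a$ and odd under the other two. Define
\begin{gather}
\Delta'=\Delta_1+\Delta_2+\Delta_3,\qquad
\delta_a=\Delta-k_a\Delta=2(\Delta'-\Delta_a),\nonumber\\
P=\eta\eta+\sum_a(k_a\eta)(k_a\eta),\qquad C=\sum_a\Delta_a\Delta_a ,
\end{gather}
with sums over $a=1,2,3$. The tensors $P$ and $C$ are invariant under all $k_a$ and orthogonal to each other, and $|P|^2=4|\eta|^4$.

The transformations $k_a^{\pm1}$ give $d=-(\eta+\delta_a)\pm k_a\eta$. We average (\ref{chord}) over the two signs. Terms with an odd number of half-integer vectors vanish. Invariance under $k_a$ gives $\lambda((k_a\eta)^4)=\lambda(\eta^4)$ and $\lambda((k_a\eta)^2\delta_a^2)=\lambda(\eta^2\delta_a^2)$. We obtain
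\begin{equation}\label{Ia}
M(\eta+\delta_a)+M(k_a\eta)=\tfrac16\lambda(\eta^4)+\tfrac12\lambda(\eta^2(k_a\eta)^2)
+\lambda(\eta^2\delta_a^2)+\tfrac1{12}\lambda(\delta_a^4).
\end{equation}
To sum over $a$, note that $\Lambda(\eta\eta,X)=\frac14\Lambda(P,X)$ for every invariant $X$, that $\sum_a\delta_a\delta_a=4(C+\Delta'\Delta')$, and that $\lambda(\Delta_a^3\Delta_b)=0$ for $a\neq b$. Then
\begin{align}
\sum_a\left[\tfrac16\lambda(\eta^4)+\tfrac12\lambda(\eta^2(k_a\eta)^2)\right]&=\tfrac18\Lambda(P,P),\nonumber\\
\sum_a\lambda(\eta^2\delta_a^2)&=\Lambda(P,C)+4\lambda(\eta^2\Delta'^2),\\
\tfrac1{12}\sum_a\lambda(\delta_a^4)&=4\Lambda(C,C)-\tfrac43\sum_a\lambda(\Delta_a^4).\nonumber
\end{align}
Adding these gives the exact sum rule
\begin{multline}\label{SR1}
\sum_a\left[M(\eta+\delta_a)+M(k_a\eta)+\tfrac43\lambda(\Delta_a^4)\right]\\
=\tfrac18\Lambda(P+4C,P+4C)+2\Lambda(C,C)+4\lambda(\eta^2\Delta'^2).
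\end{multline}
The last term is $\Lambda(X,X)$ for $X=\eta\Delta'+\Delta'\eta$, which has $|X|^2=2|\eta|^2|\Delta'|^2$. All terms on the left are non-negative. Therefore (\ref{U}) implies
\begin{equation}\label{EW}
\sum_aM(\eta+\delta_a)\le8\pi\left(|\eta|^4+4|\eta|^2|\Delta'|^2+8|C|^2\right).
\end{equation}

\subsection{The $B-L$ sum rule}
\label{sec:BL}

The charges $Q_A=(T_3,B-L)$ of the non-zero VEVs generate a lattice. It has rank two, because both $Z$ and $Z'$ are massive. Choose a basis $Q',Q''$ in which $Q'$ generates the sublattice $T_3=0$, and write $Q_A=n_AQ'+l_AQ''$. Then $l_A\ne0$ exactly when $T_3\ne0$. Since $Q'$ and $Q''$ are independent, there are rotations generated by $T_3$ and $B-L$ that act as
\begin{equation}
\gamma\phi_A=i^{\,n_A}\phi_A,\qquad\kappa\phi_A=(-1)^{l_A}\phi_A .
\end{equation}
We decompose the vacuum as
\begin{equation}\label{dec}
\phi_0=S+\Omega,\qquad S=S_0+re_1+pe_3 .
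\end{equation}
Here $\Omega$ collects the VEVs with $l_A$ odd, and $S$ those with $l_A$ even. Within $S$, the terms $S_0$, $re_1$ and $pe_3$ collect $n_A\equiv0$ mod 4, $n_A$ odd and $n_A\equiv2$ mod 4, respectively. The vectors $e_1$ and $e_3$ are radial and of unit length. They are omitted if their coefficients vanish.

Set $e_2=\gamma e_1$. Then $\gamma e_2=-e_1$ and $\gamma e_3=-e_3$, and the $e_i$ are orthonormal. With $w=re_1+2pe_3$, the differences $D_j=\gamma^jS-S$ are
\begin{equation}
D_1=-w+re_2,\qquad D_2=-2re_1,\qquad D_3=-w-re_2 .
\end{equation}
We combine them with weights $c_1=c_3=\frac12$ and $c_2=\frac14$.

Write $\lambda_{abcd}=\lambda(e_a,e_b,e_c,e_d)$. Invariance under $\gamma$ gives $\lambda_{2222}=\lambda_{1111}$ and $\lambda_{2233}=\lambda_{1133}$. It also removes all terms with an odd total number of indices 1 and 2. Expanding,
\begin{align}
\tfrac1{12}\sum_jc_j\lambda(D_j^4)
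&=\tfrac12r^4(\lambda_{1111}+\lambda_{1122})+4r^2p^2\lambda_{1133}+\tfrac43p^4\lambda_{3333}\nonumber\\
&=\Lambda(\Psi,\Psi)-\tfrac83p^4\lambda_{3333}\ \le\ \Lambda(\Psi,\Psi),\label{SR2}
\end{align}
where
\begin{equation}\label{Psi}
\Psi=\tfrac12r^2(e_1e_1+e_2e_2)+2p^2e_3e_3,\qquad|\Psi|^2=\tfrac12(r^4+8p^4).
\end{equation}
If $\gamma\Omega=\Omega$, each $D_j$ joins two vacua. Equation (\ref{chord}) then gives
\begin{equation}\label{SR3}
M(w)+M(re_1)+M(re_2)=\Lambda(\Psi,\Psi)-\tfrac83p^4\lambda_{3333}.
\end{equation}
In the minimal model, $\Psi$ is the eigenchannel that combines the singlet Higgs pair with $z'z'$. In a general model, $e_2$ need not be a Goldstone direction.

\section{Results}
\label{sec:results}

All statements in this section assume the hypotheses of section~\ref{sec:model} and the condition (\ref{U}).

\subsection{The light Higgs boson}

For every scalar sector and every vacuum,
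\begin{equation}\label{R1}
\boxed{\ m_{h_1}^2\le\frac{8\pi}3v^2\simeq(712~{\rm GeV})^2\ }
\end{equation}
The derivation does not use $U(1)_{B-L}$, so the bound also holds with the SM gauge group.

To prove it, we separate three kinds of VEV with integer isospin:
\begin{itemize}
\item $\Delta_o$, with $T_3$ odd;
\item $\Delta_e$, with $T_3$ even and non-zero;
\item $\Delta_t$, with $T_3=0$ and $T$ odd.
\end{itemize}
Their lengths are denoted $v_o,v_e,v_t$. The remaining VEVs have $T_3=0$ and $T$ even, and are invariant under all $k_a$.

The element $k_3$ reverses $\Delta_o$ and fixes $\Delta_e$ and $\Delta_t$. The elements $k_1$ and $k_2$ reverse $\Delta_t$. They map $\Delta_o$ and $\Delta_e$ to electrically charged directions, because they flip $T_3$ at fixed $Y\ne0$. It follows that
\begin{gather}
\Delta_{1,2}=\tfrac12(1\pm k_1)\Delta_o,\qquad
\Delta_3=\Delta_t+\tfrac12(1-k_1)\Delta_e,\nonumber\\
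|\Delta_1|^2=|\Delta_2|^2=\tfrac12v_o^2,\qquad
|\Delta_3|^2=v_t^2+\tfrac12v_e^2\equiv\beta^2 .
\end{gather}
With $\rho=|\eta|^2+2v_o^2$, the right-hand side of (\ref{EW}) becomes $8\pi(\rho^2+4|\eta|^2\beta^2+8\beta^4)$.

On the left-hand side we may keep only the neutral parts, since $M$ is non-negative and conserves electric charge. These parts are $\eta+\Delta_o+\Delta_e+2\Delta_t$ for $a=1,2$, and $\eta+2\Delta_o$ for $a=3$. They are radial, and their squared lengths add up to
\begin{equation}
{\cal N}=3\rho+8v_t^2+2v_e^2>0 .
\end{equation}
Hence
\begin{equation}\label{mN}
m_{h_1}^2{\cal N}\le8\pi\left(\rho^2+4|\eta|^2\beta^2+8\beta^4\right).
\end{equation}
Finally, $T(T+1)-T_3^2\ge T$, so (\ref{v}) gives $v^2\ge\rho+4v_t^2+4v_e^2$. Therefore
\begin{equation}
{\cal N}v^2\ \ge\ 3\rho^2+20\rho\beta^2+32\beta^4\ \ge\ 3\left(\rho^2+4|\eta|^2\beta^2+8\beta^4\right).
\end{equation}
Together with (\ref{mN}), this proves (\ref{R1}). The minimal model without mixing attains the bound.

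\subsection{The heavy Higgs boson in doublet--singlet vacua}

Suppose that only $SU(2)_L$ singlets and doublets with $B-L=0$ have VEVs. This is the vacuum structure of \cite{BBMP}, but the number of fields and the singlet charges are now arbitrary. Other multiplets may be present without VEVs. Let $\cos\alpha$ be the $h_1WW$ coupling in units of its SM value.

For $x\ge2v$, the values $0<m_{h_1}\le m_{h_2}$ and $\alpha$ occur in some such model if and only if
\begin{equation}\label{R2}
\boxed{\ m_{h_1}^2\cos^2\alpha+m_{h_2}^2\sin^2\alpha\le\frac{8\pi}3v^2,
\qquad m_{h_2}^2\le4\pi x^2\ }
\end{equation}
The first inequality is the argument of \cite{LQT} in the Higgs basis. The second inequality and the converse are the new content.

\paragraph{Coupling the doublet channels.}
Take $Q''=(\frac12,0)$ in section~\ref{sec:BL}. Then $\Omega=ve_H$ is the doublet VEV, with $e_H$ a unit vector and $\cos\alpha=n\cdot e_H$. We also have $\gamma\Omega=\Omega$, $r>0$ and $r^2+p^2\le x^2$.

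The $SU(2)_L$ orbit of $e_H$ is the unit sphere of a four-dimensional space. Let $\Pi$ be the projector on this space, so that $|\Pi|^2=4$. For $f$ in this space, invariance under $SU(2)_L$ and $\gamma$ gives
\begin{equation}
V\Big(S_0+\sum_iz_ie_i+f\Big)=V_S(z)+|f|^2\left[b_0+b_1(z_1^2+z_2^2)+b_3z_3^2\right]+\tfrac14\lambda_1|f|^4 .
\end{equation}
From this, $M(e_H)=2\lambda_1v^2$, $M(e_H,e_1)=4b_1vr$ and $M(e_H,e_3)=4b_3vp$. Comparing with the fourth derivatives,
\begin{gather}
\Lambda(\Pi,\Pi)=\frac{24}{v^2}M(e_H),\qquad
\Lambda(\Pi,\Psi)=\frac4vM(e_H,w),\nonumber\\
\Lambda(\Pi,r^2e_1e_1)=\frac4vM(e_H,re_1).
\end{gather}
We apply (\ref{U}) to the states $\frac14yv\Pi+\Psi$ and $\frac14yv\Pi+r^2e_1e_1$, with $y$ real. Using (\ref{SR3}) for the first and (\ref{Z2}) for the second,
\begin{align}
M(w+ye_H)+\tfrac12y^2M(e_H)+M(re_1)&\le4\pi v^2y^2+8\pi(r^4+8p^4),\label{A}\\
M(re_1+ye_H)+\tfrac12y^2M(e_H)+2M(re_1)&\le4\pi v^2y^2+16\pi r^4 .\label{B}
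\end{align}

\paragraph{Necessity.}
The limit $y\to\infty$ gives $M(e_H)\le8\pi v^2/3$. By (\ref{ritz}), this implies the first inequality in (\ref{R2}).

Suppose now that $m_{h_2}^2>4\pi x^2$, and put $\epsilon=v^2/x^2\le\frac14$. The first inequality gives $\sin^2\alpha<2\epsilon/3\le\frac16$. For a radial vector $a$ orthogonal to $e_H$, set $\xi=n\cdot a$ and choose $y=-\xi\cos\alpha/\epsilon$. Then (\ref{ritz}) yields
\begin{align}
\frac{M(a+ye_H)+\frac12y^2M(e_H)}{m_{h_2}^2}-\epsilon y^2
&\ge|a|^2-\xi^2+\frac{\xi^2}{\epsilon}\cos^2\alpha\left(1+\frac{3\sin^2\alpha}{2\epsilon}\right)\nonumber\\
&\ge|a|^2+3\xi^2 .\label{key}
\end{align}
The last step uses $\epsilon\le\frac14$ and $\cos^2\alpha\,(1+6\sin^2\alpha)\ge1$.

Divide (\ref{A}) by $m_{h_2}^2$, and replace $m_{h_2}^2$ on its right-hand side by the smaller number $4\pi x^2$. With $a=w$ in (\ref{key}) and $n_i=n\cdot e_i$, we find
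\begin{equation}
2r^2+4p^2+3\xi^2-r^2n_1^2<\frac{2(r^4+8p^4)}{x^2},\qquad\xi=rn_1+2pn_3 .
\end{equation}
Since $n_3^2\le\sin^2\alpha\le\frac16$,
\begin{equation}
r^2n_1^2=(\xi-2pn_3)^2\le3\xi^2+6p^2n_3^2\le3\xi^2+p^2 .
\end{equation}
Thus $(2r^2+3p^2)(r^2+p^2)<2r^4+16p^4$, which requires $p^2>\frac5{13}r^2$.

The same steps applied to (\ref{B}), with $a=re_1$, give $3r^2+r^2n_1^2<4r^4/x^2$. Hence $3(r^2+p^2)<4r^2$, which requires $p^2<\frac13r^2$. The two requirements contradict each other, so $m_{h_2}^2\le4\pi x^2$.

\paragraph{Sufficiency.}
Take a doublet $H$, a singlet $\chi$ of charge $q$ and a real singlet $\sigma$, with no kinetic mixing. With $\zeta=(H^\dagger H-v^2/2)/v$, let
\begin{align}
V={}&\tfrac12m_{h_1}^2(\zeta\cos\alpha-\sigma\sin\alpha)^2
+\tfrac12m_{h_2}^2(\zeta\sin\alpha+\sigma\cos\alpha)^2\nonumber\\
&+\frac{m_{h_2}^2}{2x^2}\left(|\chi|^2-\frac{x^2}2\right)^2 .
\end{align}
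This potential is non-negative and vanishes at the required VEVs. The physical masses are $m_{h_1},m_{h_2},m_{h_2}$, and the mixing angle is $\alpha$. Its quartic part is $\lambda_1(H^\dagger H)^2+\lambda_2|\chi|^4$, with
\begin{equation}
\lambda_1=\frac{m_{h_1}^2\cos^2\alpha+m_{h_2}^2\sin^2\alpha}{2v^2},\qquad
\lambda_2=\frac{m_{h_2}^2}{2x^2}.
\end{equation}
The non-zero eigenvalues of $\Lambda$ are $12\lambda_1$, $4\lambda_1$, $8\lambda_2$ and $4\lambda_2$. Condition (\ref{U}) is therefore equivalent to (\ref{R2}).

\subsection{The heavy Higgs boson in an arbitrary vacuum}

We now allow VEVs of any isospin and any $B-L$ charge, and impose no condition on $x/v$. Then
\begin{equation}\label{R3}
\boxed{\ m_{h_2}^2\le4\pi\,(u^2+10v^2)\le4\pi\,(x^2+10v^2)\ }
\end{equation}
The proof is in appendix~\ref{app:A}. It uses (\ref{SR2}) and controls the terms that arise because $\gamma$ now moves $\Omega$.

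By (\ref{R2}), the coefficient of $x^2$ cannot be reduced. We do not claim that the coefficient 10 is optimal. It cannot be replaced by zero, however: appendix~\ref{app:B} gives models with arbitrarily large $x/v$ and $m_{h_2}^2\ge4\pi x^2+\pi v^2/4$.

Table~\ref{tab} evaluates the bounds at the values of $x$ used in \cite{BBMP}. For $x\ge3.5$ TeV, complete freedom in the scalar sector raises the mass limit by less than $2.5\%$ over that of the minimal model.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$x$ & $\sqrt{16\pi/3}\;x$ & doublet--singlet, eq.~(\ref{R2}) & any vacuum, eq.~(\ref{R3})\\
\hline
3.5 & 14.3 & 12.4 & 12.7\\
7 & 28.7 & 24.8 & 25.0\\
10 & 40.9 & 35.4 & 35.6\\
20 & 81.9 & 70.9 & 71.0\\
35 & 143.3 & 124.1 & 124.1\\
\hline
\end{tabular}
\end{center}
\caption{Upper limits on $m_{h_2}$; all entries are in TeV. The second column is the single-channel value from (\ref{Z2}), which by itself bounds only a weighted mean of the squared masses.}
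\label{tab}
\end{table}

\section{Conclusions}
\label{sec:concl}

We have shown that the coupled-channel unitarity limits of the minimal $B-L$ model govern all its renormalisable scalar extensions. One neutral scalar lies below 712 GeV, and a second lies below $2\sqrt{\pi(x^2+10v^2)}$. For doublet--singlet vacua with $x\ge2v$, the exact allowed region is (\ref{R2}). Additional multiplets, large cubic couplings and CP violation cannot evade these limits.

The bounds are tree level statements, with gauge couplings neglected in the amplitudes. Within this approximation their leading constants are optimal. A measurement of the $Z'$ mass and coupling would thus limit the mass of the second scalar, given only a lower limit $q$ on the charges that break $B-L$.

\appendix
\section{Proof of the bound for an arbitrary vacuum}
\label{app:A}

We use the decomposition (\ref{dec}), and put $\omega=|\Omega|$ and $R^2=r^2+p^2$. Every VEV in $\Omega$ has $T_3\ne0$. Every VEV in $re_1+pe_3$ either has $T_3\ne0$ or is counted in $u^2$. By (\ref{v}), the VEVs with $T_3\ne0$ have total squared length at most $v^2$. Thus $R^2+10\omega^2\le u^2+10v^2$, and it suffices to prove
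\begin{equation}\label{goal}
m_{h_2}^2\le4\pi(R^2+10\omega^2).
\end{equation}

Split $\Omega=\Omega_0+\Omega_1$ into its parts with $n_A$ even and odd. The change of basis $Q''\to Q''+Q'$ exchanges these parts, so we may choose the basis such that $\nu\equiv|\Omega_1|^2\le\omega^2/2$. The charges generate the lattice, so some $l_A$ and some $n_A$ are odd. Hence $\Omega_0\neq0$ and $b\equiv re_1+\Omega_1\ne0$. Applying (\ref{Z2}) to $\kappa$ and to $\gamma^2$,
\begin{equation}\label{two}
M(\Omega)\le\tfrac{16\pi}3\omega^4,\qquad M(b)\le\tfrac{16\pi}3|b|^4 .
\end{equation}

\paragraph{The case $r^2\le3p^2+10\omega^2$.}
Here we combine two directions, as in section~4 of \cite{CE}. The vectors $\Omega$ and $b$ span a radial plane, with $\Omega\cdot b=\nu$ and $|b|^2=r^2+\nu$. Taking the trace on this plane, and using (\ref{two}) and $M(\Omega,b)^2\le M(\Omega)M(b)$,
\begin{align}
m_{h_2}^2&\le\frac{|b|^2M(\Omega)+\omega^2M(b)-2\nu M(\Omega,b)}{\omega^2|b|^2-\nu^2}\nonumber\\
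&\le\frac{16\pi}3\,(r^2+K)\left(1+\frac{\nu}{2r^2+\nu}\right),\qquad K=\omega^2+3\nu .
\end{align}
The second step also uses $\nu^2\le\nu\omega^2/2$. Since $\nu\le2K$, we have $\nu(r^2+K)\le K(2r^2+\nu)$. Moreover $K\le\frac52\omega^2$. It follows that
\begin{equation}
m_{h_2}^2\le\tfrac{16\pi}3(r^2+2K)\le\tfrac{16\pi}3(r^2+5\omega^2).
\end{equation}
This implies (\ref{goal}) in the present case.

\paragraph{The case $r^2>3p^2+10\omega^2$.}
The transformations $\gamma^j$ and $\kappa\gamma^j$ give $d=D_j-\Omega\pm\gamma^j\Omega$. We average (\ref{chord}) over the sign. Terms with an odd number of $\kappa$-odd vectors vanish, so
\begin{align}
12\left[M(D_j-\Omega)+M(\gamma^j\Omega)\right]={}&\lambda(D_j^4)+6\lambda(D_j^2\Omega^2)+6\lambda(D_j^2(\gamma^j\Omega)^2)\nonumber\\
&+2\lambda(\Omega^4)+6\lambda(\Omega^2(\gamma^j\Omega)^2)\nonumber\\
\le{}&\lambda(D_j^4)+16\pi\left(12|D_j|^2\omega^2+8\omega^4\right).
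\end{align}
Now sum with the weights $c_j$, drop the non-negative terms $M(\gamma^j\Omega)$ and $M(re_2)$, and use (\ref{SR2}). With $L=2r^2+4p^2$, we have $\sum_jc_j|D_j|^2=L+r^2\le\frac32L$ and $\sum_jc_j=\frac54$. Also $|\Psi|^2\le LR^2/4$, because $p^2\le r^2/2$. We obtain
\begin{equation}
G\equiv M(w+\Omega)+M(re_1+\tfrac12\Omega)
\le16\pi\left(\tfrac14LR^2+\tfrac32L\omega^2+\tfrac56\omega^4\right).
\end{equation}
The triangle inequality for the non-negative form $M\oplus M$ gives
\begin{equation}
F\equiv M(w)+M(re_1)\le\left(\sqrt G+\sqrt{\tfrac54M(\Omega)}\right)^2 .
\end{equation}
Since $|w|^2+r^2=L$, at least one of the unit vectors $w/|w|$ and $e_1$ has $M\le F/L$. This vector is radial and orthogonal to $\Omega$. The trace on the plane that the two span gives
\begin{equation}
m_{h_2}^2\le\frac FL+\frac{16\pi}3\omega^2 .
\end{equation}
Put $\tau=\omega^2/R^2<\frac1{10}$. Using $L\ge2R^2$ and (\ref{two}),
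\begin{align}
\frac{m_{h_2}^2}{4\pi R^2}
&\le\left(\sqrt{1+6\tau+\tfrac53\tau^2}+\sqrt{\tfrac56}\,\tau\right)^2+\tfrac43\tau\nonumber\\
&=1+\tau\left[\tfrac{22}3+\tfrac52\tau+2\sqrt{\tfrac56\left(1+6\tau+\tfrac53\tau^2\right)}\right].
\end{align}
The square bracket increases with $\tau$ and is below $9.91$ at $\tau=\frac1{10}$. This proves (\ref{goal}).

\section{A model with $m_{h_2}^2>4\pi x^2$}
\label{app:B}

Take doublets $H_1,H_2$ with $B-L=+1,-1$ and a singlet $\chi$ with $B-L=2$, without kinetic mixing. With $\Sigma=H_1^\dagger H_1+H_2^\dagger H_2$, let
\begin{equation}
V=-m_\Sigma^2\Sigma-m_\chi^2|\chi|^2+\lambda_1\Sigma^2+\lambda_2|\chi|^4
-\sqrt2\,\mu\,(H_1^\dagger H_2\chi+{\rm h.c.}).
\end{equation}
Choose $m_\Sigma^2$ and $m_\chi^2$ so that $\langle H_1^0\rangle=\langle H_2^0\rangle=v/2$ and $\langle\chi\rangle=u/\sqrt2$ is a stationary point. There is no $Z$--$Z'$ mixing, and $x^2=u^2+v^2/4$.

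Two CP-even scalars have the mass matrix
\begin{equation}\label{block}
\begin{pmatrix}2\lambda_1v^2&-\mu v\\-\mu v&2\lambda_2u^2+\mu v^2/2u\end{pmatrix}.
\end{equation}
The third CP-even scalar and the charged scalar have squared mass $2\mu u$. The physical CP-odd scalar has squared mass $2\mu u+\mu v^2/2u$.

Set $\lambda_1=4\pi/5$, $\lambda_2=2\pi$ and $\mu=5\pi u/2$. The quartic part has $O(8)\times O(2)$ symmetry. Its largest eigenvalues are $20\lambda_1=8\lambda_2=16\pi$, so (\ref{U}) holds. The determinant of (\ref{block}) is $\pi^2v^2(\frac3{20}u^2+2v^2)>0$, so the stationary point is a local minimum. The larger eigenvalue of (\ref{block}) is at least its lower diagonal entry. For $u^2\ge\frac54v^2$ we conclude that
\begin{equation}
m_{h_2}^2\ge\min\left(4\pi u^2+\tfrac54\pi v^2,\ 5\pi u^2\right)=4\pi x^2+\tfrac14\pi v^2 .
\end{equation}

\end{document}
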